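\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\tV}{\widetilde{\mathcal V}}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\title[Haar differences and absolute continuity of projections]{Haar differences and absolute continuity of projections for self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

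\begin{document}
\begin{abstract}
We give a short proof of the Jin--Sahlsten theorem on projections of planar self-similar measures and of products of self-similar measures on the line. The theorem states that a Diophantine condition with exponent $\tau$ and finite $s$-energy, $1+2\tau\le s<2$, make every admissible projection equivalent to Lebesgue measure on its support, with a uniform logarithmic moment of order $(s-1)/(2\tau)$. We recover the whole statement, including the endpoint $s=1+2\tau$, the dimension of the fibres and the consequences for sets. The Brownian martingale of the original proof is replaced by the bisection of intervals, and its lazy walks and renewal estimates by one summation by parts, which treats rotations and products together. An appendix improves the logarithmic moment to an $L^{1+\gamma}$ bound.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

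\subsection{Background}

By Marstrand's theorem \cite{Mar54}, a planar Borel set of dimension greater than one has projections of positive length in almost every direction. For self-similar sets and measures one hopes to replace ``almost every'' by ``every''. At the level of dimension, irrationality of the rotations or of the ratios of logarithmic contractions is enough, by work of Peres and Shmerkin \cite{PS09}, Hochman and Shmerkin \cite{HS12}, and Falconer and Jin \cite{FJ14}. It is not enough for absolute continuity: there are counterexamples for products by Nazarov, Peres and Shmerkin \cite{NPS12} and for rotations by Rapaport \cite{Ra17}. Positive results outside small sets of directions or parameters were obtained in \cite{SS16,Ra20}.

Two recent papers reach all directions by summing $L^1$ norms over scales. Jin and Sahlsten \cite{JS26a} treat dense rotations in dimension at least three, and Algom, Rodriguez Hertz and Wang \cite{ARW26} treat nonlinear self-conformal and strongly irreducible self-affine measures. For planar similarities the directions equidistribute only at a polynomial rate. Jin and Sahlsten \cite{JS26b} handled this case under a Diophantine condition, using It\^o calculus and renewal walks stopped at random scales. Theorems \ref{thm:sets} and \ref{thm:ac} below are their results, and we know of no other proof of them. Our purpose is to give an elementary one.

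\subsection{Planar self-similar sets and products}

Write $|B|$ for the Lebesgue measure of $B\subset\R$, and $\|t\|$ for the distance from $t$ to $\Z$. Fix $\tau>0$. We consider two kinds of iterated function systems (IFSs).

\smallskip
\noindent$(\mathrm I)_\tau$\quad The set $E\subset\R^2$ is the attractor of maps $S_i(x)=r_iO_{\alpha_i}x+t_i$, $1\le i\le m$, where $0<r_i<1$ and $O_\alpha$ rotates by the angle $2\pi\alpha$. For some $c>0$,
\begin{equation}\label{eq:dio1}
 \max_i\|\xi\alpha_i\|\ge c\,\xi^{-\tau}\qquad\text{for all integers }\xi\ge1.
\end{equation}
Every nonzero vector is admissible: $\cD=\R^2\setminus\{0\}$.

\smallskip
\noindent$(\mathrm{II})_\tau$\quad The set $E$ is $K\times L$, where $K,L\subset\R$ are the attractors of finitely many maps $S_i(x)=r_ix+d_i$ and $S'_j(x)=r'_jx+d'_j$, with $0<|r_i|,|r'_j|<1$. The numbers $\beta_i=-\log|r_i|$ and $\beta'_j=-\log|r'_j|$ satisfy, for some $c>0$,
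\begin{equation}\label{eq:dio2}
 \max_{i,j}\bigl\{\|\xi\beta_i\|,\|\xi\beta'_j\|\bigr\}\ge c\,\xi^{-\tau}\qquad\text{for all real }\xi\ge1.
\end{equation}
The admissible vectors are $\cD=\{v\in\R^2:v_1v_2\ne0\}$.

\smallskip
Put $\pi_vx=v\cdot x$ and $E_v=\pi_vE$. No separation is assumed in the first theorem.

\begin{theorem}[{\cite[Theorem 1.6]{JS26b}}]\label{thm:sets}
In either setting, assume $\dim_HE>1+2\tau$. Then $|E_v|$ is bounded away from zero as $v$ ranges over any compact subset of $\cD$. For each $v\in\cD$,
\[
 \dim_H\bigl(E\cap\pi_v^{-1}\{y\}\bigr)=\dim_HE-1\quad\text{for Lebesgue-almost every }y\in E_v.
\]
\end{theorem}

The choices $|v|=1$ in $(\mathrm I)$ and $v=(u,1)$ in $(\mathrm{II})$ give the statements on orthogonal projections, sums $uK+L$ and intersections $L\cap(y-uK)$ in \cite[Theorems 1.1 and 1.3]{JS26b}.

\subsection{Results on measures}

In $(\mathrm I)$, let $\mu=\sum_ip_i(S_i)_*\mu$ be a self-similar probability measure with all $p_i>0$. In $(\mathrm{II})$, let $\mu$ be the product of two such measures on $K$ and $L$, with weights $(p_i)$ and $(p'_j)$. Put $\mu_v=(\pi_v)_*\mu$, let $\mu=\int\mu_{v,y}\dd\mu_v(y)$ be the disintegration along the fibres of $\pi_v$, and let $I_s(\mu)=\iint|x-x'|^{-s}\dd\mu(x)\dd\mu(x')$. An IFS satisfies the strong separation condition (SSC) if the images of its attractor under its maps are pairwise disjoint. In $(\mathrm{II})$, SSC refers to both systems. The main theorem is the following.

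\begin{theorem}[{\cite[Theorem 1.7]{JS26b}}]\label{thm:ac}
In either setting, assume $I_s(\mu)<\infty$, where $1+2\tau\le s<2$, and put $\kappa=(s-1)/(2\tau)$.
\begin{enumerate}
\item[(a)] Each $\mu_v$, $v\in\cD$, has a density $f_v$. For every compact $\cV\subset\cD$,
\[
 \sup_{v\in\cV}\int_\R f_v\bigl(\log(e+f_v)\bigr)^\kappa\dd y<\infty
 \qquad\text{and}\qquad\inf_{v\in\cV}|E_v|>0.
\]
\item[(b)] Each $\mu_v$, $v\in\cD$, is equivalent to Lebesgue measure restricted to $E_v$.
\item[(c)] Under SSC, for each $v\in\cD$ and Lebesgue-almost every $y\in E_v$, the measure $\mu_{v,y}$ is exact dimensional, with dimension $\dim_H\mu-1$.
\end{enumerate}
\end{theorem}

\subsection*{Structure of the paper}

Section \ref{sec:strategy} describes the argument and its sources. Sections \ref{sec:haar} and \ref{sec:directions} prove the logarithmic moment bound, and Section \ref{sec:ac} deduces the two theorems. Appendix \ref{sec:Lp}, which is not needed for them, shows that $f_v\in L^{1+\gamma}$ for some $\gamma>0$. We use no result of \cite{JS26a,JS26b}. The only facts quoted are classical and are stated where they are used.

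\section{Proof strategy}\label{sec:strategy}

\subsection{The logarithmic moment bound}

Let $\eta=\mu_v$, and let $I$ be an interval with halves $I_\pm$. Bisecting $I$ increases the quantity $\eta(I)^2/|I|$ by exactly
\[
 D_\eta(I)=\frac{(\eta(I_-)-\eta(I_+))^2}{|I|}.
\]
By bisecting until we enter a level set of the maximal function, we bound the logarithmic moment by a weighted sum of the ratios $D_\eta(I)/M(I)$. Here $M(I)$ is the largest average density of $\eta$ on an interval containing $I$.

This denominator is exactly what self-similarity requires. If $\eta$ is split into small copies of projections of $\mu$, then the total weight of the copies meeting $I$ is controlled by $M(I)$. One application of Cauchy--Schwarz therefore cancels the denominator and leaves an $L^2$ norm. These two steps replace the Brownian martingale, It\^o's formula and the Gaussian comparison estimates of \cite[Section 3]{JS26b}.

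\subsection{The direction law}

It remains to show that the directions of the copies do not concentrate. We only need an upper bound, summed over $N$ consecutive scales. So we may forget the stopping rule and count \emph{all} words of length comparable to $N$, with a smooth cutoff on the length. The Fourier transform of the resulting measure is explicit, and summation by parts bounds it in both settings. This replaces the lazy walks, the random stopping scales, the local estimates with Hoeffding's inequality and the renewal sums of \cite[Sections 4.1--4.3]{JS26b}.

\subsection{Relation to earlier work}

The overall plan is that of Jin and Sahlsten: control a quadratic quantity divided by a maximal function, show non-concentration of directions at scale $N^{-1/(2\tau)}$, and sum to the energy. Lemma \ref{lem:moment} is a deterministic counterpart of \cite[Lemma 3.1]{JS26b}, and Proposition \ref{prop:energy} follows \cite[Lemma 4.5]{JS26b}.

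Stopping a square function at a level of the maximal function goes back to Burkholder and Gundy \cite{BG70}. Normalised sums of Haar differences are familiar from the theory of $A_\infty$ weights \cite{FKP91,Bu93}; see also \cite{Or19}. Splitting an $L^2$ norm over cylinders as in Lemma \ref{lem:selfsim} is standard for $L^q$ dimensions \cite{PS00}. The spacing argument in Lemma \ref{lem:spacing} adapts one of Borda \cite{Bor21}, also used in \cite{JS26b}.

The deductions in Section \ref{sec:ac} are those of Rapaport \cite{Ra20} and Jin and Sahlsten \cite{JS26a,JS26b}, apart from a shorter construction of separated subsystems. The appendix adapts an argument of Kittle and Kogler \cite{KK26}.

\section{Logarithmic moment bounds using Haar differences}\label{sec:haar}

\subsection{Symbolic notation}\label{sec:notation}

For a string $u=i_1\cdots i_k$ of indices of an IFS, let $S_u=S_{i_1}\circ\cdots\circ S_{i_k}$ and $|u|=k$. Let $r_u,p_u$ be the corresponding products and $\alpha_u,\beta_u$ the corresponding sums. We say that $u$ is \emph{stopped at} $\ell\in(0,1)$ if $|r_u|\le\ell<|r_{i_1\cdots i_{k-1}}|$. In that case $r_*\ell<|r_u|\le\ell$, where $r_*$ is the smallest contraction ratio in our systems.

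In $(\mathrm I)$, a \emph{word} $w$ is a string. In $(\mathrm{II})$, it is a pair $w=(u,u')$ of strings, one for each IFS, and we put $S_w=S_u\times S'_{u'}$ and $p_w=p_up'_{u'}$. Let $A_w$ be the linear part of $S_w$, and let $\cP_\ell$ be the set of words all of whose strings are stopped at $\ell$. Iterating self-similarity gives
\[
 E=\bigcup_{w\in\cP_\ell}S_wE,\qquad \mu=\sum_{w\in\cP_\ell}p_w(S_w)_*\mu.
\]

Fix a compact set $\cV\subset\cD$ and $v\in\cV$. Constants, including those in the notation $\lesssim$, may depend on the IFSs, the weights, $s$, $\tau$ and $\cV$, but not on $v$ or on any scale. Put
\[
 \eta=\mu_v,\qquad \eta_w=(\pi_v\circ S_w)_*\mu,\qquad v_{w,\ell}=\ell^{-1}A_w^{\mathsf T}v .
\]
Then $\eta=\sum_{w\in\cP_\ell}p_w\eta_w$, and
\begin{equation}\label{eq:copy}
 \eta_w\text{ is the image of }\mu_{v_{w,\ell}}\text{ under }y\mapsto\pi_vS_w(0)+\ell y.
\end{equation}
For $w\in\cP_\ell$, the matrix $\ell^{-1}A_w$ is a multiple of a rotation in $(\mathrm I)$ and diagonal in $(\mathrm{II})$, with singular values in $[r_*,1]$. Hence all these $v_{w,\ell}$ lie in one compact set $\tV\subset\cD$. We write $e_\theta=(\cos2\pi\theta,\sin2\pi\theta)$ for $\theta\in\T=\R/\Z$, and define $\theta_w$ by $A_w^{\mathsf T}v=|A_w^{\mathsf T}v|e_{\theta_w}$.

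Choose $b\ge1$ with $|v|\diam E\le b$ on $\cV$. For $w\in\cP_\ell$, the measure $\eta_w$ is carried by $\pi_vS_wE$, which has diameter at most $b\ell$. So if $I$ is an interval with $|I|\le\ell$, and $I^*$ is the concentric open interval of length $4b\ell$, then
\begin{equation}\label{eq:weight}
 \sum_{w\in\cP_\ell:\ \eta_w(I)>0}p_w\le\eta(I^*).
\end{equation}
Fourier transforms are normalised by $\widehat\mu(\zeta)=\int e^{-2\pi i\zeta\cdot x}\dd\mu(x)$.

\subsection{The logarithmic moment estimate}

In this subsection $\eta$ may be any Borel probability measure on $\R$. If $B$ is a point or a bounded interval, let
\[
 M(B)=\sup\bigl\{\eta(J)/|J|:\ J\text{ is a bounded open interval containing }B\bigr\}.
\]
Thus $M(y)$ is the uncentred Hardy--Littlewood maximal function of $\eta$. For an interval $I$ we have $M(I)>0$, $\eta(I)/|I|\le M(I)\le1/|I|$, and $M(I)\le M(y)$ for all $y\in I$.

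If $U$ is a union of bounded open intervals $J$ with $\eta(J)>\lambda|J|$, then
\begin{equation}\label{eq:weak}
 \lambda|U|\le2\eta(U).
\end{equation}
Indeed, a minimal cover of a compact subset of $U$ by such intervals covers no point more than twice. In particular, \eqref{eq:weak} holds for the open set $\Omega_\lambda=\{y:M(y)>\lambda\}$.

For $z\in[0,1]$ and $n\ge0$, let $\cG^z_n$ consist of the intervals $z+2^{-n}[j,j+1)$, $j\in\Z$. With $D_\eta$ as in Section \ref{sec:strategy}, put
\[
 a_n=\int_0^1\sum_{I\in\cG^z_n}\frac{D_\eta(I)}{M(I)}\dd z.
\]
Since $D_\eta(I)\le\eta(I)^2/|I|\le\eta(I)M(I)$, we always have $a_n\le1$.

\begin{lemma}\label{lem:moment}
For $\kappa\ge1$,
\[
 \int(\log^+M)^\kappa\dd\eta\le C_\kappa\Bigl(1+\sum_{n\ge0}(n+1)^{\kappa-1}a_n\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $z$ and $\lambda\ge1$, and let $\cG=\bigcup_{n\ge0}\cG_n^z$. The maximal intervals $Q\in\cG$ contained in $\Omega_\lambda$ form a partition of $\Omega_\lambda$. Start with the partition $\cG_0^z$ of $\R$, over which $\sum\eta(I)^2/|I|\le1$. At each stage, bisect every interval that is not contained in $\Omega_\lambda$. Each $Q$ eventually appears and then remains. Every bisected interval has $M(I)\le\lambda$, and
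\[
 \frac{\eta(I_-)^2}{|I_-|}+\frac{\eta(I_+)^2}{|I_+|}=\frac{\eta(I)^2}{|I|}+D_\eta(I).
\]
Therefore
\[
 \sum_Q\frac{\eta(Q)^2}{|Q|}\le1+\sum_{I\in\cG:\ M(I)\le\lambda}D_\eta(I).
\]
By Cauchy--Schwarz, the left side times $|\Omega_\lambda|$ is at least $\eta(\Omega_\lambda)^2$. Since $|\Omega_\lambda|\le2\eta(\Omega_\lambda)/\lambda$, we get
\[
 \eta(\Omega_\lambda)\le\frac2\lambda\Bigl(1+\sum_{I\in\cG:\ M(I)\le\lambda}D_\eta(I)\Bigr).
\]
Multiply by $\kappa(\log\lambda)^{\kappa-1}/\lambda$ and integrate over $\lambda\ge1$. The left side becomes $\int(\log^+M)^\kappa\dd\eta$, and the term $1$ contributes a constant. For $I\in\cG_n^z$, substitute $\lambda=M(I)t$ and use $M(I)\le2^n$. The coefficient of $D_\eta(I)$ is then at most
\[
 \frac{2\kappa}{M(I)}\int_1^\infty\bigl(\log(2^nt)\bigr)^{\kappa-1}\frac{\dd t}{t^2}\le C_\kappa\frac{(n+1)^{\kappa-1}}{M(I)}.
\]
Finally, average over $z$.
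\end{proof}

\subsection{Using self-similarity at stopping scales}

We return to $\eta=\mu_v$.

\begin{lemma}\label{lem:selfsim}
If $R\ge1$ and $\ell=2^{-n}R<1$, then
\[
 a_n\lesssim\sum_{w\in\cP_\ell}p_w\int_0^\infty|\widehat\mu(te_{\theta_w})|^2\min\Bigl\{\frac tR,\frac Rt\Bigr\}^2\dd t.
\]
\end{lemma}

\begin{proof}
Let $h=2^{-n}$ and $I\in\cG_n^z$. Only words with $\eta_w(I)>0$ contribute to $\eta(I_-)-\eta(I_+)$. By Cauchy--Schwarz and \eqref{eq:weight},
\[
 D_\eta(I)\le\eta(I^*)\sum_{w\in\cP_\ell}p_wD_{\eta_w}(I)\le4b\ell\,M(I)\sum_{w\in\cP_\ell}p_wD_{\eta_w}(I).
\]
Let $\psi=\mathbf 1_{[0,1/2)}-\mathbf 1_{[1/2,1)}$, so that $|\widehat\psi(\xi)|\lesssim\min\{|\xi|,1/|\xi|\}$. By Plancherel's theorem,
\[
 \int_0^1\sum_{I\in\cG_n^z}D_{\eta_w}(I)\dd z
 =\frac1{h^2}\int_\R\Bigl|\int\psi\Bigl(\frac{y-x}h\Bigr)\dd\eta_w(y)\Bigr|^2\dd x
 =\int_\R|\widehat\eta_w(\xi)|^2|\widehat\psi(h\xi)|^2\dd\xi.
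\]
By \eqref{eq:copy}, $|\widehat\eta_w(\xi)|=|\widehat\mu(te_{\theta_w})|$ with $t=\ell|v_{w,\ell}||\xi|$. As $|v_{w,\ell}|$ is bounded above and away from zero, $h|\xi|$ is comparable to $t/R$. Changing variables to $t$ cancels the factor $\ell$ and proves the lemma.
\end{proof}

\section{Non-concentration of directions and the energy estimate}\label{sec:directions}

Throughout this section, $N$ is a positive integer and $R=N^{1/(2\tau)}$. We fix an integer $k>1+1/(2\tau)$.

\subsection{The Diophantine input}

A \emph{frequency} is an integer in $(\mathrm I)$ and a real number in $(\mathrm{II})$. In $(\mathrm I)$, put
\[
 \varphi(\xi)=\sum_ip_ie^{-2\pi i\xi\alpha_i},\qquad q=|1-\varphi|.
\]
In $(\mathrm{II})$, put
\[
 \varphi_1(\xi)=\sum_ip_ie^{-2\pi i\xi\beta_i},\qquad\varphi_2(\xi)=\sum_jp'_je^{2\pi i\xi\beta'_j},\qquad q=|1-\varphi_1|+|1-\varphi_2|.
\]

\begin{lemma}\label{lem:spacing}
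We have
\[
 \sum_{|\xi|\le R}(1+Nq(\xi))^{-k}\lesssim1\quad\text{in }(\mathrm I),\qquad
 \int_{-R}^R(1+Nq(\xi))^{-k}\dd\xi\lesssim\frac1N\quad\text{in }(\mathrm{II}).
\]
\end{lemma}

\begin{proof}
We first show that, for all frequencies,
\begin{equation}\label{eq:q}
 q(\xi)\gtrsim\min\{|\xi|,|\xi|^{-2\tau}\}\quad(\xi\ne0),\qquad q(\xi-\xi')\le2q(\xi)+2q(\xi').
\end{equation}
For $|\xi|\ge1$, the lower bound follows from \eqref{eq:dio1} or \eqref{eq:dio2} by taking real parts, since $1-\cos2\pi x\ge8\|x\|^2$. The range $0<|\xi|\le1$ remains only in $(\mathrm{II})$. There $q(\xi)\ne0$, for otherwise $q$ would vanish at every integer multiple of $\xi$. Also $q(\xi)/|\xi|\to2\pi(\sum p_i\beta_i+\sum p'_j\beta'_j)>0$ as $\xi\to0$. So the lower bound holds by continuity.

For the second inequality, note that complex numbers $x,y$ of modulus one satisfy
\[
 1-xy=(1-x)+(1-y)-(1-x)(1-y),\qquad|1-x||1-y|\le\operatorname{Re}(1-x)+\operatorname{Re}(1-y).
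\]
Apply this with $x=e^{-2\pi i\xi\alpha_i}$ and $y=e^{2\pi i\xi'\alpha_i}$, and average over $i$. The same works for $\varphi_1$ and $\varphi_2$.

For $t\ge1$, let $Z_t$ be the set of frequencies in $[-R,R]$ with $Nq(\xi)\le t$. By \eqref{eq:q}, the distance between two points of $Z_t$ is either at most $Ct/N$ or at least $cRt^{-1/(2\tau)}$. Cut $[-R,R]$ into $O(t^{1/(2\tau)})$ intervals shorter than $cRt^{-1/(2\tau)}$. Each meets $Z_t$ in a set of diameter at most $Ct/N$. Hence
\[
 \#Z_t\lesssim t^{1+1/(2\tau)}\quad\text{in }(\mathrm I),\qquad|Z_t|\lesssim t^{1+1/(2\tau)}/N\quad\text{in }(\mathrm{II}).
\]
The lemma follows, because $(1+Nq)^{-k}\le\sum_{j\ge0}2^{-k(j-1)}\mathbf 1_{Z_{2^j}}$ at frequencies in $[-R,R]$.
\end{proof}

\subsection{Non-concentration of the angles}

Choose a power of two $N_0$ such that $R\le2^{N/2}$ for all $N\ge N_0$. For such $N$, define a measure of total mass $N$ on $\T$ by
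\[
 \sigma_N=\sum_{n=N}^{2N-1}\ \sum_{w\in\cP_{2^{-n}R}}p_w\,\delta_{\theta_w}.
\]

\begin{proposition}\label{prop:angles}
Every arc $J\subset\T$ of length $1/R$ satisfies $\sigma_N(J)\lesssim N/R$.
\end{proposition}

\begin{proof}
A given word occurs in $\sigma_N$ for at most $1+\log_2(1/r_*)$ values of $n$. Since $2^{-2N}\le2^{-n}R\le2^{-N/2}$, all the strings that occur have lengths in $[c_1N,c_2N]$, for constants $0<c_1<c_2$. Fix a smooth $\chi\ge0$, compactly supported in $(0,\infty)$ and equal to $1$ on $[c_1,c_2]$. Summing now over all words, define
\[
 \rho=\begin{cases}
 \displaystyle\sum_w\chi(|w|/N)\,p_w\,\delta_{\alpha_w}&\text{on }\T\text{ in }(\mathrm I),\\[10pt]
 \displaystyle\sum_{u,u'}\chi(|u|/N)\chi(|u'|/N)\,p_up'_{u'}\,\delta_{\beta_u-\beta'_{u'}}&\text{on }\R\text{ in }(\mathrm{II}).
 \end{cases}
\]
In $(\mathrm I)$, $\theta_w+\alpha_w$ is the angle of $v$. In $(\mathrm{II})$,
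\[
 \beta_u-\beta'_{u'}=\log|\tan2\pi\theta_w|-\log|v_2/v_1|,
\]
and $\log|\tan2\pi\theta|$ is Lipschitz on the compact set of angles of vectors in $\tV$. So in both cases $\sigma_N(J)\lesssim\rho(J')$ for an interval $J'$ of length $O(1/R)$. It is therefore enough to prove $\rho(J')\lesssim N/R$ when $|J'|=1/R$.

Let $P(z)=\sum_j\chi(j/N)z^j$. Then $\widehat\rho=P(\varphi)$ in $(\mathrm I)$ and $\widehat\rho=P(\varphi_1)P(\varphi_2)$ in $(\mathrm{II})$. The coefficients of $(1-z)^kP(z)$ are the $k$th differences of the sequence $\chi(j/N)$. They have size $O(N^{-k})$, and $O(N)$ of them are nonzero. Together with the trivial bound $|P(z)|\lesssim N$, this gives
\[
 |P(z)|\lesssim N(1+N|1-z|)^{-k}\qquad(|z|\le1).
\]
Thus $|\widehat\rho|\lesssim N(1+Nq)^{-k}$ in $(\mathrm I)$ and $|\widehat\rho|\lesssim N^2(1+Nq)^{-k}$ in $(\mathrm{II})$. By Lemma \ref{lem:spacing}, in both cases
\[
 \int_{-R}^R|\widehat\rho(\xi)|\dd\xi\lesssim N,
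\]
where in $(\mathrm I)$ the integral means a sum over integers.

The function $F(x)=(\sin(\pi Rx)/(\pi Rx))^2$ is at least $4/\pi^2$ for $|x|\le1/(2R)$, and $0\le\widehat F\le R^{-1}\mathbf 1_{[-R,R]}$. Centre it on $J'$, periodise it in $(\mathrm I)$, and integrate against $\rho$. Fourier inversion gives $\rho(J')\lesssim R^{-1}\int_{-R}^R|\widehat\rho|\lesssim N/R$.
\end{proof}

\subsection{The energy estimate}

\begin{proposition}\label{prop:energy}
Under the hypotheses of Theorem \ref{thm:ac},
\[
 \sum_{n\ge0}(n+1)^{\kappa-1}a_n\lesssim1+I_s(\mu).
\]
\end{proposition}

\begin{proof}
For a compactly supported finite positive measure $\nu$ on $\R^2$ and $0<s<2$, we have $I_s(\nu)=c_s\int|\widehat\nu(\zeta)|^2|\zeta|^{s-2}\dd\zeta$ \cite[Lemma 12.12]{Ma95}. Each $\partial_j\widehat\mu$ is $-2\pi i$ times the transform of $x_j\mu$, which is a difference of two positive measures bounded by $C\mu$. So $G=|\widehat\mu|^2+|\nabla\widehat\mu|^2$ satisfies
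\begin{equation}\label{eq:G}
 \int_0^\infty\!\!\int_\T G(te_\theta)\,t^{s-1}\dd\theta\dd t=\frac1{2\pi}\int_{\R^2}G(\zeta)|\zeta|^{s-2}\dd\zeta\lesssim I_s(\mu).
\end{equation}

Fix $t>0$ and put $g(\theta)=|\widehat\mu(te_\theta)|^2$, so that $|g'(\theta)|\le2\pi t\,G(te_\theta)$. As in Gallagher's proof of the large sieve \cite{Ga67}, the fundamental theorem of calculus bounds $g(\theta)$ by the integral of $Rg+|g'|$ over the arc of length $1/R$ centred at $\theta$. By Fubini's theorem and Proposition \ref{prop:angles},
\[
 \int g\dd\sigma_N\lesssim\frac NR\int_\T(Rg+|g'|)\dd\theta\lesssim N\Bigl(1+\frac tR\Bigr)\int_\T G(te_\theta)\dd\theta.
\]
Now sum Lemma \ref{lem:selfsim} over $N\le n<2N$. Since $N^\kappa=R^{s-1}$, we obtain
\[
 \sum_{n=N}^{2N-1}(n+1)^{\kappa-1}a_n\lesssim\int_0^\infty\!\!\int_\T G(te_\theta)\,R^{s-1}\min\Bigl\{\frac tR,\frac Rt\Bigr\}\dd\theta\dd t.
\]
As $N$ runs through $N_0,2N_0,4N_0,\ldots$, the numbers $R$ form a geometric progression. Because $0<s<2$,
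\[
 \sum_RR^{s-1}\min\Bigl\{\frac tR,\frac Rt\Bigr\}=\frac1t\sum_{R\le t}R^s+t\sum_{R>t}R^{s-2}\lesssim t^{s-1}.
\]
Thus \eqref{eq:G} bounds the sum over $n\ge N_0$. For $n<N_0$ we use $a_n\le1$.
\end{proof}

\section{Absolute continuity and dimension conservation}\label{sec:ac}

Both theorems use the following consequence of the Lebesgue density theorem.

\begin{lemma}\label{lem:density}
Let $v\in\cD$, let $B\subset\R$ be Borel, and let $c>0$. If $|B\cap\pi_vS_wE|\ge c\ell$ for all $\ell\in(0,1)$ and $w\in\cP_\ell$, then $|E_v\setminus B|=0$.
\end{lemma}

\begin{proof}
For every $\ell$, each $y\in E_v$ lies in some $\pi_vS_wE$ with $w\in\cP_\ell$, and this set is contained in $[y-b\ell,y+b\ell]$. So no point of $E_v$ is a density point of $\R\setminus B$.
\end{proof}

\subsection{Proof of the measure theorem}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
(a) By Lemma \ref{lem:moment} and Proposition \ref{prop:energy},
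\[
 \int(\log^+M)^\kappa\dd\mu_v\lesssim1+I_s(\mu)\qquad(v\in\cV).
\]
In particular, $M<\infty$ at $\mu_v$-almost every point. A measure on $\R$ whose lower density is finite at almost every point for that measure is absolutely continuous \cite[Theorem 2.12]{Ma95}. So $\mu_v$ has a density $f_v$, and $f_v\le M$ almost everywhere by Lebesgue differentiation. This gives the moment bound.

Splitting a Borel set $B$ according to whether $f_v\le\Lambda$, we deduce
\begin{equation}\label{eq:ui}
 \mu_v(B)\le\Lambda|B|+C/\log\Lambda\qquad(\Lambda>1).
\end{equation}
Taking $\Lambda$ large shows that $\mu_v(B)=1$ implies $|B|\gtrsim1$. In particular, $|E_v|\gtrsim1$. Since $\cV$ was arbitrary, these bounds also hold uniformly on $\tV$.

(b) Let $B=\{f_v>0\}$ and $w\in\cP_\ell$. As $p_w\eta_w\le\mu_v$, the set $B\cap\pi_vS_wE$ has full $\eta_w$-measure. By \eqref{eq:copy} and the last paragraph, its Lebesgue measure is $\gtrsim\ell$. Lemma \ref{lem:density} shows that $f_v>0$ almost everywhere on $E_v$.

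(c) Assume SSC. For $x\in E$, let $w(x,\ell)$ be the unique $w\in\cP_\ell$ with $x\in S_wE$. Then $\mu|_{S_wE}=p_w(S_w)_*\mu$ and
\begin{equation}\label{eq:balls}
 E\cap B(x,c\ell)\subset S_{w(x,\ell)}E\subset B(x,C\ell).
\end{equation}
By the strong law of large numbers, $\log p_{w(x,\ell)}/\log\ell$ tends to a constant $d$ as $\ell\to0$, for $\mu$-almost every $x$. By \eqref{eq:balls}, $d$ is the local dimension of $\mu$ almost everywhere, so $d=\dim_H\mu$.

Let $g_w$ be the density of $\eta_w$. Projecting $\mu|_{S_wE}$ gives $\mu_{v,y}(S_wE)f_v(y)=p_wg_w(y)$ for almost every $y$, simultaneously for all words. Hence, for $\mu$-almost every $x$ and all $\ell$,
\begin{equation}\label{eq:fibre}
 \mu_{v,\pi_vx}\bigl(S_{w(x,\ell)}E\bigr)=\frac{p_{w(x,\ell)}}{\ell}\cdot\frac{X_\ell(x)}{f_v(\pi_vx)},\qquad X_\ell(x):=\ell\,g_{w(x,\ell)}(\pi_vx).
\end{equation}
The densities $f_{v'}$, $v'\in\tV$, are supported in a common bounded interval. So \eqref{eq:copy} and (a) give
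\[
 \int|\log X_\ell|\dd\mu=\sum_{w\in\cP_\ell}p_w\int f_{v_{w,\ell}}\,|\log f_{v_{w,\ell}}|\dd y\lesssim1.
\]
With $\ell_j=e^{-j^2}$, the series $\sum_jj^{-2}|\log X_{\ell_j}|$ therefore converges $\mu$-almost everywhere, and its terms tend to zero. By \eqref{eq:fibre},
\[
 \frac{\log\mu_{v,\pi_vx}\bigl(S_{w(x,\ell_j)}E\bigr)}{\log\ell_j}\longrightarrow d-1\qquad\text{for }\mu\text{-almost every }x.
\]
Since $\log\ell_{j+1}/\log\ell_j\to1$, \eqref{eq:balls} shows that $\mu_{v,\pi_vx}$ has local dimension $d-1$ at $x$. Disintegrating gives the claim for $\mu_v$-almost every $y$, and by (b) for Lebesgue-almost every $y\in E_v$.
\end{proof}

\subsection{Proof of the set theorem}

We use two standard facts. First, under SSC the dimension $d$ of the attractor solves $\sum|r_i|^d=1$, and the weights $|r_i|^d$ define an Ahlfors $d$-regular measure \cite[Theorem 9.3 and its proof]{Fa03}. Second, self-similar sets have equal Hausdorff and box dimensions \cite{Fa89}, so $\dim_H(K\times L)=\dim_HK+\dim_HL$ \cite[Corollary 7.4]{Fa03}.

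\begin{lemma}\label{lem:ssc}
Let $1<t<\dim_HE$. There is a system of the same type, $(\mathrm I)_\tau$ or $(\mathrm{II})_\tau$, which satisfies SSC and whose attractor $E'\subset E$ has $\dim_HE'>t$.
\end{lemma}

\begin{proof}
Consider a single IFS, in the plane or on the line, with $m$ maps and attractor $F$. Let $0<t_1<t_2<\dim_HF$. The lower box dimension of $F$ exceeds $t_2$. So for small $\ell$ there are $n\ge\ell^{-t_2}$ points of $F$ at mutual distances greater than $2\ell\diam F$. Choose strings $u_1,\ldots,u_n$ stopped at $\ell$ whose cylinders $S_{u_j}F$ contain these points. These cylinders are pairwise disjoint. Hence so are the cylinders of the strings
\[
 u_iu_1u_2,\quad u_iu_2u_1i\quad(1\le i\le m),\qquad\qquad u_j\quad(m<j\le n).
\]
The corresponding maps form an IFS with SSC and attractor in $F$. Its dimension exceeds $t_1$ for small $\ell$, because $(n-m)(r_*\ell)^{t_1}>1$.

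The angles of $u_iu_2u_1i$ and $u_iu_1u_2$ differ by $\alpha_i$ in the planar case. On the line, their logarithmic contractions differ by $\beta_i$. By the triangle inequality, \eqref{eq:dio1} or \eqref{eq:dio2} is preserved with $c/2$ in place of $c$. In $(\mathrm I)$, apply the construction to $E$. In $(\mathrm{II})$, apply it to $K$ and $L$, which both have positive dimension since $\dim_HE>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
Let $1+2\tau<t<\dim_HE$, and take $E'$ from Lemma \ref{lem:ssc}. It carries a measure as in Theorem \ref{thm:ac} which is Ahlfors regular of dimension $\dim_HE'>t$. This measure has finite $(1+2\tau)$-energy. So $|\pi_vE'|$, and with it $|E_v|$, is bounded below on compact subsets of $\cD$. Moreover, for every $v'\in\cD$, the fibre of $E'$ over almost every point of $\pi_{v'}E'$ has dimension at least $t-1$.

Fix $v\in\cD$ and let $B=\bigcup_w\pi_vS_wE'$, the union being over all words. The invertible affine map $S_w$ sends fibres of $E'$ for $v'=A_w^{\mathsf T}v$ into fibres of $E$ for $v$. So the fibre of $E$ over almost every $y\in B$ has dimension at least $t-1$. For $w\in\cP_\ell$ we have $|\pi_vS_wE'|=\ell\,|\pi_{v_{w,\ell}}E'|\ge c\ell$, with $c>0$ independent of $w$ and $\ell$. Lemma \ref{lem:density} gives $|E_v\setminus B|=0$. Letting $t\uparrow\dim_HE$ along a sequence proves the lower bound for the fibres.

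The upper bound holds for any planar set: if $t>1$ and $\mathcal H^t(E)=0$, then $\mathcal H^{t-1}(E\cap\pi_v^{-1}\{y\})=0$ for almost every $y$ \cite[Theorem 7.7]{Ma95}.
\end{proof}

\appendix

\section{Higher integrability of the densities}\label{sec:Lp}

Kittle and Kogler \cite{KK26} proved, by a weak $A_\infty$ argument, that an absolutely continuous self-similar measure has a density in $L^{1+\gamma}$ for some $\gamma>0$. The measures $\mu_v$ need not be self-similar, but the uniform bound \eqref{eq:ui} lets the same idea work for the whole family. In particular, the densities have logarithmic moments of every order.

\begin{proposition}
Under the hypotheses of Theorem \ref{thm:ac}, for every compact $\cV\subset\cD$ there is $\gamma>0$ such that $\sup_{v\in\cV}\int f_v^{1+\gamma}\dd y<\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:copy} and \eqref{eq:ui} on $\tV$, there is $\delta\in(0,1)$ such that $\eta_w(B)\le1/(16b)$ whenever $w\in\cP_\ell$ and $|B|\le\delta\ell$. Put $T=8b/\delta$. Let $\lambda>2$, let $I$ be a component of $\Omega_\lambda$, and let $\ell=|I|$.

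Applying \eqref{eq:weak} to $I$ gives $\lambda\ell\le2\eta(I)$, so $\ell<1$. The interval $I^*$ contains the endpoints of $I$, where $M\le\lambda$. Hence
\[
 \eta(I)\le\eta(I^*)\le4b\lambda\ell\le8b\,\eta(I).
\]
Applying \eqref{eq:weak} to $B=I\cap\Omega_{T\lambda}$ gives $|B|\le2\eta(I)/(T\lambda)\le\delta\ell$. By \eqref{eq:weight},
\[
 \eta(B)\le\eta(I^*)/(16b)\le\eta(I)/2.
\]
Summing over the components, we get $\eta(\Omega_{T\lambda})\le\eta(\Omega_\lambda)/2$. Thus $\eta(\Omega_\lambda)\lesssim\lambda^{-2\gamma}$, where $T^{2\gamma}=2$, and $\int f_v^{1+\gamma}\dd y\le\int M^\gamma\dd\eta\lesssim1$.
\end{proof}

\end{document}
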